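\documentclass[letterpaper]{article}
\usepackage{amssymb,amsmath}
\newcommand{\e}{{\rm e}}
\renewcommand{\d}{{\rm d}}
\renewcommand{\i}{{\rm i}}
\renewcommand{\Im}{{\rm Im}}
\newcommand{\cor}[1]{\left<#1\right>}
\newcommand{\F}{{\cal F}}
\newcommand{\hF}{\widehat{\cal F}}

\begin{document}

\begin{center}
{\LARGE\bf Factorization Constraints for All Degenerate Fields $\Theta_{j_{r,s}}$ in the Boundary $\bf H_3^+$ Model}\\[4mm]
{\small Claude. Autonomous unpublished manuscript}
\end{center}

\begin{abstract}
\noindent With $AdS_2$ boundary conditions, the $\rm H_3^+$ two point function is singular on a line $u=z$ that separates its two factorization limits. So far this line has been crossed by assuming either analyticity or continuity. We show that neither assumption is needed. If the Knizhnik--Zamolodchikov equation and the bulk OPE are imposed on fields smeared in the isospin variable, the two point function of arbitrary spins has at most one continuation. For each conformal block we construct it as a weighted difference of the two analytic continuations. Continuity follows, analytic continuation fails by a contact term, and the Cardy--Lewellen constraint on this correlator is not weakened. We then derive the shift equations for every degenerate field $j_{r,s}$ with $r\geq1$, $s\geq0$, for both relative signs of the isospin variables. The continuous and the discrete $AdS_2$ branes solve all of them, although the analytic prescription had excluded the discrete ones.
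\end{abstract}

\section{Introduction}
The $\rm H_3^+$ model describes strings in euclidean $AdS_3$, and its bulk structure constants are known exactly \cite{T1,T2}. Its branes are characterized by one point amplitudes, which are found from shift equations. To obtain such an equation, one expands a two point function with one degenerate field in the bulk channel and in the boundary channel, and compares the coefficients of the boundary identity \cite{CL}. The degenerate field of spin $1/2$ leads in this way to the continuous $AdS_2$ branes \cite{PST,LOP} and to the discrete ones \cite{Rib}.

Beyond the finite dimensional representations the method meets an obstacle \cite{PS,Rib}. The correlator depends on a worldsheet crossing ratio $z$ and an isospin crossing ratio $u$. The bulk OPE gives it for $u>z$. The boundary limit $z\to1$ at fixed $u<1$ lies in the region $u<z$. On the line between them, the Knizhnik--Zamolodchikov (KZ) equation is singular.

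\subsubsection*{\sl Earlier Prescriptions}
Hosomichi and Ribault \cite{HR} added an axiom of continuity and expressed the correlators of the continuous branes through Liouville theory. Their uniqueness proof for the bulk two point function uses this axiom together with the bulk and bulk-boundary factorization axioms. They argued that the bulk OPE alone does not determine the correlator, so that the Cardy--Lewellen constraints are weakened.

Adorf and Flohr studied the degenerate field of spin $b^{-2}/2$ in two ways. In \cite{AF1} they imposed continuity at $u=z$. They obtained a shift equation which both families of branes satisfy, and reported a residual ambiguity in the correlator. In \cite{AF2} they continued analytically instead. The resulting equation is different. It excludes the discrete branes of \cite{Rib}, and a new ``regular'' family was proposed in their place. Which prescription is correct was left open, as was the case $u>1$.

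\subsubsection*{\sl Approach and Results}
The field $\Theta_j(x|z)$ is a distribution in its isospin variable $x$. Its Ward identities must therefore hold after smearing in $x$, including at the points where the correlator is singular. We show that this settles the question.
\begin{enumerate}
\item For arbitrary spins, the bulk OPE and the KZ equation determine the two point function uniquely. Each conformal block is continued by the explicit formula (\ref{ext}).
\item For every degenerate spin $j_{r,s}$ with $r\geq 1$, $s\geq0$, the factorization constraint is the $r$-term shift equation (\ref{shift}).
\item The branes of \cite{PST,LOP} and \cite{Rib} satisfy all these equations. The regular discrete amplitudes of \cite{AF2} are those of \cite{Rib} in another phase convention.
\end{enumerate}
The case $(r,s)=(2,0)$ of (\ref{shift}) is the known equation of \cite{PST,LOP,Rib}. The case $(1,1)$ with equal signs confirms the equation of \cite{AF1}, for which continuity alone turns out to be insufficient (section \ref{Closer}). Relations of Verlinde type were previously found from modular transformations in \cite{JT}. Our technical tools are classical: boundary values of holomorphic functions, the maximum principle, and Coulomb gas integrals \cite{DF,And}.

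\subsubsection*{\sl Plan of the Paper}
Sections \ref{Bulk} and \ref{Bdry} collect the input and state our requirements. Section \ref{Cross} contains the continuation theorems. In section \ref{Branes} we derive and solve the shift equations, and section \ref{Closer} treats the field of spin $b^{-2}/2$ in closed form. The longer proofs are in the appendices.

\section{\label{Bulk}A Brief Review of the Bulk $\bf H_3^+$ Model}
We normalize fields as in \cite{AF2}, but call the isospin variable $x$. The level is $k=\kappa+2$ with $\kappa=b^{-2}>0$, and $\Theta_j$ has weight $h(j)=-b^2j(j+1)$. Throughout, $\lambda=2j+1$ and
\begin{equation}
\Gamma_-(y)=\Gamma(-b^2y),\qquad \Gamma_+(y)=\Gamma(1+b^2y),\qquad P(y)=\frac{\Gamma_-(y)}{\Gamma_+(y)} .
\end{equation}
Note that $\Gamma_-(-\kappa-y)=\Gamma_+(y)$. The two point function of $\Theta_j$ on the sphere is proportional to $1/{\cal B}(j)$, where ${\cal B}(j)=\kappa\nu_b^{\lambda}/(\pi P(\lambda))$.

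The OPE of $\Theta_J(x_2|z_2)$ with $\Theta_j(x_1|z_1)$ consists of terms
\begin{equation}\label{OPE}
\begin{gathered}
C(j,j_3)\,|z_2-z_1|^{2\rho}\,|x_2-x_1|^{2a}\,\Theta_{j_3}(x_1|z_1)+\dots,\\
\rho=\rho(j_3)=h(j_3)-h(j)-h(J),\qquad a=j+J-j_3 .
\end{gathered}
\end{equation}
For the degenerate spins
\begin{equation}
J=j_{r,s}=\tfrac12(r-1)+\tfrac12 s\kappa,\qquad r\geq1,\ s\geq0,
\end{equation}
and generic $j$, there are $r(2s+1)$ channels \cite{AY}. With $0\leq p\leq r-1$ they are
\begin{equation}\label{fusion}
a=p+q\kappa\ \ (0\leq q\leq s),\qquad a=\lambda+2J-p-q\kappa\ \ (0\leq q\leq s-1).
\end{equation}
We need two families of coefficients. Put $X=2j+2J+1$. The residues of the structure constants of \cite{T1,T2} give
\begin{equation}\label{Cp}
C(j,j+J-p)=C_p(j):=\nu_b^{-p}\prod_{i=0}^{p-1}\frac{P(i+1)\,P(X-p-i)}{P(2j-i)\,P(2J-i)},
\end{equation}
and the symmetry of the three point function gives
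\begin{equation}\label{Cm}
C(j,j_3)=C_p(j_3)\,\frac{{\cal B}(j_3)}{{\cal B}(j)}\qquad\text{for } j_3=j-J+p .
\end{equation}
For $J=1/2$ and $J=\kappa/2$ these are the coefficients $C_\pm$ listed in \cite{AF2}.

\section{\label{Bdry}Boundary $\bf H_3^+$}
\subsection{One Point Amplitudes}
We choose the $AdS_2$ gluing condition for which
\begin{equation}\label{1pt}
\cor{\Theta_j(x|z)}=|z-\bar z|^{-2h(j)}\,|x-\bar x|^{2j}A_\sigma(j),\qquad \sigma={\rm sgn}\,\Im\,x .
\end{equation}
The forms $|x+\bar x|^{2j}$ and $|1-x\bar x|^{2j}$ are related to this one by M\"obius transformations of $x$, which are bulk symmetries. In terms of
\begin{equation}\label{gdef}
g_\sigma(j):=\nu_b^{\,j}\,\frac{\Gamma_-(1)}{\Gamma_-(2j+1)}\,A_\sigma(j),
\end{equation}
the reflection constraint \cite{PST,AF2} reads $g_\sigma(j)=g_{-\sigma}(-j-1)$.

\subsection{The Two Point Function}
The global Ward identities give
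\begin{equation}
\begin{split}
\cor{\Theta_J(x_2|z_2)\Theta_j(x_1|z_1)}={}&|z_1-\bar z_1|^{2h(J)-2h(j)}\,|z_1-\bar z_2|^{-4h(J)}\\
&\cdot|x_1-\bar x_1|^{2j-2J}\,|x_1-\bar x_2|^{4J}\,H(u,z),
\end{split}
\end{equation}
with
\begin{equation}
z=\left|\frac{z_2-z_1}{z_2-\bar z_1}\right|^2,\qquad u=|\xi|^2,\qquad \xi=\frac{x_2-x_1}{x_2-\bar x_1}.
\end{equation}
Writing $\theta=u\partial_u$, the KZ equation \cite{ZF,T1} is
\begin{equation}\label{KZ}
\begin{split}
\kappa z(1-z)\partial_zH=\Big[&u(\theta-2J)^2+\frac zu\,\theta^2-(1+z)(\theta-J)^2\\
&+(1-z)\big(\lambda(\theta-J)+J(J+1)\big)\Big]H .
\end{split}
\end{equation}
Fix $x_1$ off the real axis and put $\sigma=\sigma_1$. The singular circles $u=z$ and $u=1$ cut the $x_2$-sphere into three parts:
\begin{itemize}
\item the {\sl inner cap} $u<z$, where $\sigma_2=\sigma_1$;
\item the {\sl belt} $z<u<1$, where $\sigma_2=\sigma_1$;
\item the {\sl outer cap} $u>1$, where $\sigma_2=-\sigma_1$.
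\end{itemize}
The caps are exchanged by the inversion
\begin{equation}\label{inv}
H(u,z)=(u^2/z)^{J}H'(z/u,z).
\end{equation}
Indeed, $H$ solves (\ref{KZ}) if and only if $H'$ solves it with $j$ replaced by $j'=-j-k/2$, that is, with $\lambda'=-\lambda-\kappa$. To see this, write (\ref{KZ}) for $u^{-J}H$ and substitute $\theta\to-\theta$, $z\partial_z\to z\partial_z+\theta$. This is a known symmetry of the KZ equation, see \cite{Gir}.

The conformal block for the channel $j_3$ is the solution
\begin{equation}
\F_{j_3}=z^{\rho}u^{a}E(u,z/u),
\end{equation}
where $E$ is a power series with $E(0,0)=1$. The inversion maps it to the block with $j_3'=-j_3-k/2$ and $a'=2J-a$. We use the standard analytic properties of these functions \cite{ZF,T2}:
\begin{itemize}
\item[(A)] The series converges for $|z|<|u|<1$. For $|z|<1$, the function $z^{-\rho}\F_{j_3}$ continues analytically away from $u=0,z,1,\infty$, and it grows at most like a power of the inverse distance to this set.
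\end{itemize}
For degenerate $J$ the blocks are the explicit integrals of appendix \ref{Coulomb}.

\subsection{Requirements on the Two Point Function}
At fixed $x_1$, the correlator is a rotation invariant distribution in $\xi$. Its test functions are the smooth $\varphi(u)$ on $[0,\infty)$ for which $u^{2J+2}\varphi$ is smooth in $1/u$ at infinity. We write $\cor{H,\varphi}=\int H\varphi\,\d u$. The term $u^{-1}\theta^2$ in (\ref{KZ}) is $\partial_\xi\partial_{\bar\xi}$, so the equation has smooth coefficients on the sphere. We require:
\begin{itemize}
\item[(W)] $H$ is a distribution, continuously differentiable in $z\in(0,1)$, and (\ref{KZ}) holds on every test function.
\item[(O)] In the belt, $H=\sum_{j_3}C(j,j_3)A_\sigma(j_3)\F_{j_3}$, with an integral in place of the sum for generic $J$. For every test function, the bulk OPE is the asymptotic expansion of $\cor{H,\varphi}$ as $z\to0$.
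\end{itemize}
These are the usual Ward identity and the usual OPE, stated for smeared fields. The reflection relation and the Fourier transformed basis of \cite{HR} already presuppose such smearing.

From the second sentence of (O) we use only the following. Two correlators with the same bulk OPE differ, after smearing, by $O(z^L)$ for every $L$. For degenerate $J$, the expansion contains only the powers $z^{\rho(j_3)+m}$ with $m\in\mathbb Z_{\geq0}$ and $j_3$ from (\ref{fusion}).

\section{\label{Cross}Crossing the Line \boldmath$u=z$}
\subsection{Existence and Uniqueness}
Let $\Psi$ be the analytic continuation of $z^\rho(-u)^aE$ to the cut plane $u\in\mathbb C\setminus[0,\infty)$. For $a\notin\mathbb Z$ and $u<1$, define
\begin{equation}\label{ext}
\hF=\frac{\Psi(u-\i0)-\Psi(u+\i0)}{2\i\sin\pi a}
=\frac{\e^{\i\pi a}\F(u-\i0)-\e^{-\i\pi a}\F(u+\i0)}{2\i\sin\pi a}.
\end{equation}
In the belt this equals $\F$. In the inner cap, $\F(u\pm\i0)$ are the continuations of $\F$ above and below the point $u=z$.

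If $a\in\mathbb Z_{\geq0}$ and $\F$ is holomorphic in $|u|<1$, we call the block {\sl holomorphic} and put $\hF=\F$. For $u>z$, we define $\hF$ by applying the same rules to the inverted block in (\ref{inv}). The two definitions agree in the belt.

\medskip\noindent{\sl Theorem 1: Let $\F$ be a block with property {\rm(A)}. Suppose that it is holomorphic or has non-integer $a$, and that the same holds for the inverted block. Then $\hF$ satisfies {\rm(W)}, and $\langle\hF,\varphi\rangle$ has an asymptotic expansion in the powers $z^{\rho+m}$, $m\in\mathbb Z_{\geq0}$.}

\medskip\noindent{\sl Theorem 2: Let $j,J\in\mathbb C$ be arbitrary. Let $D$ satisfy {\rm(W)} and vanish in the belt. Suppose that one of the following holds as $z\to0$.
\begin{itemize}
\item[(i)] $\cor{D,\varphi}=O(z^L)$ for all $\varphi$ and all $L$.
\item[(ii)] All $\cor{D,\varphi}$ have asymptotic expansions in powers $z^{\rho_i+m}$, with finitely many $\rho_i$ and $m\in\mathbb Z_{\geq0}$. None of these exponents equals $\rho\big(j\pm(J+1+n)\big)$ with $n\in\mathbb Z_{\geq0}$.
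\end{itemize}
Then $D=0$.}

\medskip\noindent The proofs are in appendices \ref{Exist} and \ref{Unique}. Theorem 2 does not use (A).

By part (i), the requirements (W) and (O) have at most one solution, whatever the spins. Neither a continuity axiom nor the bulk-boundary OPE enters. The boundary limit is therefore a test of the bulk data, and the Cardy--Lewellen constraint on this correlator is not weakened.

Now let $J=j_{r,s}$, with $b^2$ irrational and $j$ generic. In (\ref{fusion}), $a$ is an integer only for $a=p$, and these blocks are holomorphic (appendix \ref{Coulomb}). The inversion preserves the form of the list (\ref{fusion}), so Theorem 1 applies to every block.

Condition (ii) also holds. Each channel has $h(j_3)=h(j+y)$ with a constant $|y|\leq J$. Hence $h(j_3)-h(j\pm(J+1+n))$ depends non-trivially on $j$ and is generically not an integer. The two point function therefore exists, is unique, and equals
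\begin{equation}\label{H}
H=\sum_{j_3}C(j,j_3)\,A_\sigma(j_3)\,\hF_{j_3}.
\end{equation}

\subsection{Continuity versus Analyticity}
At $u=z$, equation (\ref{KZ}) has the exponents $0$ and $\delta=2j+2J+k$. For $\delta\notin\mathbb Z$, write $\F=R+(u-z)^\delta S$ with $R$ and $S$ holomorphic there. For $u<z$, formula (\ref{ext}) gives
\begin{equation}
\hF=R+\frac{\sin\pi(a-\delta)}{\sin\pi a}\,(z-u)^\delta S .
\end{equation}
So $\hF$ is continuous whenever ${\rm Re}\,\delta>0$, which includes the physical spins. In addition, the coefficient of the singular part is fixed, whereas continuity would leave it free.

At $u=0$ both exponents vanish, and $\Psi=R_0+S_0\log(-u)$ with holomorphic $R_0$ and $S_0$. Hence $\hF=\pi S_0/\sin\pi a$ is regular at $x_2=x_1$. A one-sided analytic continuation keeps the logarithm. Since $\partial_\xi\partial_{\bar\xi}\log|\xi|^2=\pi\delta^{(2)}(\xi)$, it violates the KZ equation by a contact term unless $S_0=0$. The logarithms observed in \cite{AF2} are thus the place where that prescription fails.

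\section{\label{Branes}The $\bf AdS_2$ Branes}
\subsection{Shift Equations}
Let $J=j_{r,s}$. The boundary channels have spins $l=p+q\kappa$, with $0\leq p<r$ and $0\leq q\leq s$, and their reflections when $q\geq1$. We assume that $b^2$ is irrational and that $h(l)\notin\mathbb Z$ for $l\neq0$, so that the identity channel is separated from the others. The second condition only removes some quadratic irrationals, and it removes none if $r=1$ or $s=0$.

Factorization requires the identity term of $H$ at $z\to1$ to be
\begin{equation}\label{fact}
(1-z)^{-2h(J)}\,|1-u|^{2J}\;C_{\sigma_2}(J)\,A_{\sigma_1}(j),
\end{equation}
with $C_{\sigma}(J)$ independent of $j$. For a discrete brane, normalized by $A_\sigma(0)=1$, one has $C_\sigma(J)=A_\sigma(J)$. For a continuous brane, $C_\sigma(J)$ is a residue of the bulk-boundary coefficient \cite{Sch,AF2}. Let $c_\sigma(J)$ be $C_\sigma(J)$ rescaled as in (\ref{gdef}).

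\medskip\noindent{\sl Theorem 3: The correlator {\rm(\ref{H})} has the identity term {\rm(\ref{fact})} in the sector $\sigma_1=\sigma$, $\sigma_2=\eta\sigma$ if and only if}
\begin{equation}\label{shift}
\boxed{\;c_{\eta\sigma}(j_{r,s})\,g_\sigma(j)=\sum_{p=0}^{r-1}(-1)^p\,g_\sigma\big(j+\eta\,(j_{r,s}-p)\big)\;}\qquad(\eta=\pm).
\end{equation}

\noindent{\sl Proof, equal signs.} Consider a block with $a\notin\mathbb Z$. By appendix \ref{Coulomb}, the identity term of $\Psi$ is a constant times $(1-z)^{-2h(J)}(1-u)^{2J}$ throughout the cut plane. This function has no discontinuity across $0<u<1$. By (\ref{ext}), $\hF$ has no identity term in the inner cap.

Only the $r$ holomorphic blocks $a=p$ remain. Let $K_p(j)$ be their identity coefficients. In appendix \ref{Coulomb} we show that
\begin{equation}\label{KC}
K_p(j)\,C_p(j)=(-1)^p\,\nu_b^{-p}\,\frac{\Gamma_-(\lambda)\,\Gamma_-(2J+1)}{\Gamma_-(1)\,\Gamma_-(\lambda_3)},\qquad \lambda_3=2j_3+1=X-2p .
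\end{equation}
Equating $\sum_pK_pC_pA_\sigma(j+J-p)$ with $C_\sigma(J)A_\sigma(j)$ and using (\ref{gdef}) gives (\ref{shift}) for $\eta=+$.

\smallskip\noindent{\sl Proof, opposite signs.} At $z\to1$, the inversion turns $(1-u)^{2J}$ into $(u-1)^{2J}$. So in the outer cap only the blocks with $a'=p$ contribute. They have $j_3=j-J+p$ and identity coefficient $K_p(j')$.

The identity $P(-\kappa-y)=1/P(y)$ shows that $C_p(j_3)=C_p(j')$. Combining (\ref{Cm}) with (\ref{KC}) at $j'$, we find
\begin{equation}
\begin{split}
K_p(j')\,C(j,j_3)&=(-1)^p\nu_b^{-p}\,\frac{\Gamma_+(\lambda)\,\Gamma_-(2J+1)}{\Gamma_-(1)\,\Gamma_+(\lambda_3)}\,\frac{{\cal B}(j_3)}{{\cal B}(j)}\\
&=(-1)^p\nu_b^{\,p-2J}\,\frac{\Gamma_-(\lambda)\,\Gamma_-(2J+1)}{\Gamma_-(1)\,\Gamma_-(\lambda_3)} .
\end{split}
\end{equation}
With (\ref{gdef}), this gives (\ref{shift}) for $\eta=-$. \hfill$\square$

\medskip
As a check, the reflection $g_\sigma(j)=g_{-\sigma}(-j-1)$ exchanges the two cases of (\ref{shift}), although we have not used it. For $J=\kappa/2$ the equations are
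\begin{equation}\label{two}
c_\sigma\,g_\sigma(j)=g_\sigma(j+\kappa/2),\qquad c_{-\sigma}\,g_\sigma(j)=g_\sigma(j-\kappa/2).
\end{equation}
The right hand side of the equation for irregular branes in \cite{AF2} is the sum of these two, with weights $1$ and $\e^{-\i\pi\kappa}$. This explains the findings there. A continuous brane passes, since the extra term can be absorbed into the unknown residue. A discrete brane fails, since its $c_\sigma$ is prescribed.

\subsection{Solving the Shift Equations}
Let $g_+$ be meromorphic and not identically zero. Reflection then determines $g_-$.

By (\ref{two}), $g_+$ is multiplied by a non-zero constant under $\lambda\to\lambda+\kappa$. On a horizontal line without poles, it is therefore a Fourier series in exponentials $\e^{-\alpha\lambda}$ whose exponents differ by elements of $2\pi\i b^2\mathbb Z$. By the equation for $J=1/2$, all exponents that occur have the same value of $\sinh\alpha$.

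As $b^2$ is irrational, two distinct exponents cannot differ by an element of $2\pi\i\mathbb Z$. Their sum must then be an odd multiple of $\i\pi$, and a third exponent is impossible. There are two cases:
\begin{equation}\label{cont}
g_\sigma(j)\propto\e^{-\alpha\sigma(2j+1)},\qquad\alpha\in\mathbb C,
\end{equation}
or a linear combination of two such functions with
\begin{equation}\label{pair}
\alpha=\i\pi\big(m-\tfrac12\pm nb^2\big),\qquad m\in\mathbb Z,\ n\in\mathbb Z_{>0}.
\end{equation}
The functions (\ref{cont}) are the amplitudes of \cite{PST,LOP}, where $\alpha$ is real.

For a discrete brane, $g_\sigma(0)=1$ and $c_\sigma(1/2)=g_\sigma(1/2)$. The equation for $J=1/2$ at $j=0$ then forces $g_\sigma(-1/2)=0$. This excludes (\ref{cont}) and fixes the linear combination:
\begin{equation}\label{disc}
g_\sigma(j)=\e^{-2\pi\i\sigma(m-\frac12)j}\,\frac{\sin\pi nb^2(2j+1)}{\sin\pi nb^2}.
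\end{equation}
These are the amplitudes of \cite{Rib}.

Both families solve (\ref{shift}) for all $r$, $s$ and $\eta$. For (\ref{cont}) this is immediate, with
\begin{equation}
c_\sigma(J)=\sum_{p=0}^{r-1}(-1)^p\,\e^{-2\alpha\sigma(J-p)} .
\end{equation}
For either exponent in (\ref{pair}), this geometric sum equals
\begin{equation}
\e^{-2\pi\i\sigma(m-\frac12)J}\,(-1)^{ns}\,\frac{\sin\pi nb^2r}{\sin\pi nb^2}.
\end{equation}
The two exponentials thus have the same eigenvalue, and it is the value of (\ref{disc}) at $j=j_{r,s}$. This is exactly the condition $c_\sigma(J)=g_\sigma(J)$ for a discrete brane.

\subsection{Regular Branes}
The regular ansatz of \cite{AF2} uses $(z-\bar z)^{-2h(j)}(x-\bar x)^{2j}$ in place of the moduli in (\ref{1pt}). With principal branches, the two differ by the factor $\e^{-\i\pi h(j)}\e^{\i\pi\sigma j}$, which can be absorbed into $A_\sigma(j)$.

The regular discrete solution of \cite{AF2} contains the phase
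\begin{equation}
\e^{\i\pi b^2(1-\lambda^2)/4}\,\e^{-\i\pi\sigma m\lambda}=\e^{\i\pi h(j)}\,\e^{-\i\pi\sigma m\lambda}.
\end{equation}
Multiplication by the above factor turns it into $-\i\sigma\,\e^{-\i\pi\sigma(m-\frac12)\lambda}$, and the amplitude becomes (\ref{disc}). It therefore describes the same one point function as the brane $(m,n)$ of \cite{Rib}.

\section{\label{Closer}A Closer Look at the Field \boldmath$\Theta_{b^{-2}/2}$}
For $J=\kappa/2$ there are three blocks $\F_+$, $\F_-$, $\F_\times$, with $a=0$, $\kappa$, $\lambda+\kappa$. We omit their common factor $z^{-j}(1-z)^{-\kappa/2}$ and put
\begin{equation}
I(y_1,y_2)=\int_{y_1}^{y_2}|t|^{-1-\kappa}\,|t-1|^{-\lambda}\,|t-z|^{\lambda+\kappa}\,|t-u|^{\kappa}\,\d t ,
\end{equation}
defined by analytic continuation in the exponents. With Euler's beta function ${\rm B}$, the blocks in the belt are
\begin{equation}\label{three}
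\begin{gathered}
\F_+=\frac{I(1,\infty)}{{\rm B}(1-\lambda,-\kappa)},\qquad
\F_-=\frac{I(0,z)}{{\rm B}(-\kappa,\lambda+\kappa+1)},\\
\F_\times=\frac{1}{{\rm B}(\lambda,\kappa+1)}\Big[I(z,u)-\frac{\sin\pi\kappa}{\sin\pi\lambda}\,I(0,z)\Big].
\end{gathered}
\end{equation}
Continuation to $u\pm\i0$ in the inner cap sends
\begin{equation}
I(0,z)\to I(0,u)+\e^{\pm\i\pi\kappa}I(u,z),\qquad I(z,u)\to\e^{\pm\i\pi\delta}I(u,z).
\end{equation}
In (\ref{ext}), the integral $I(u,z)$ cancels from both $\hF_-$ and $\hF_\times$. The extended blocks are thus obtained from (\ref{three}) by the rule $I(0,z)\to I(0,u)$, $I(z,u)\to0$.

For physical $j$, the solution $I(u,z)$ vanishes at $u=z$, so continuity would allow any multiple of it to be added. It has the non-zero identity coefficient ${\rm B}(\lambda+\kappa+1,-1-\kappa)$. Continuity alone therefore does not fix the shift equation. This solution behaves like $-z^{\lambda+\kappa}\log u$ at $u=0$, and it is absent from the ansatz of \cite{AF1}, which is regular there. Requirement (W) is the reason for leaving it out.

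The remaining boundary channel $l=\kappa$ is now determined too. For $u<z$, contour deformation gives
\begin{equation}
I(1,\infty)=I(0,u)-\frac{\sin\pi(\lambda+\kappa)}{\sin\pi\kappa}\,I(z,1),
\end{equation}
where $I(z,1)$ is the identity block and $I(0,u)$ is the block with $l=\kappa$. Insert the coefficients $C_\pm$, $C_\times$ of \cite{AF2} into (\ref{H}) and use reflection. Up to a factor independent of the brane, the coefficient of $I(0,u)$ is
\begin{equation}
\sin(\pi\lambda)\,g_\sigma\big(j+\tfrac\kappa2\big)-\sin(\pi\kappa)\,g_{-\sigma}\big(j+\tfrac\kappa2\big)-\sin\big(\pi(\lambda+\kappa)\big)\,g_\sigma\big(j-\tfrac\kappa2\big).
\end{equation}
It vanishes identically for the branes (\ref{disc}) with $m=1$. On these branes, the two point function with $\Theta_{\kappa/2}$ is a pure identity block.

\section{Conclusions and Outlook}
The singularity at $u=z$ requires no new axiom. The KZ equation for smeared fields and the bulk OPE determine the two point function, and they decide the alternative posed in \cite{AF2} against analytic continuation. The resulting constraints (\ref{shift}) cover all degenerate fields $j_{r,s}$ with $r\geq1$, $s\geq0$ and both relative signs. The known continuous and discrete $AdS_2$ branes satisfy every one of them.

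Some questions remain. For two non-degenerate fields we have proved uniqueness and constructed the extended blocks, but we have not analyzed the integral over $j_3$ or its boundary limit. We have also not treated the spherical branes, or correlators with boundary fields. For the boundary four point function, the difficulty described in \cite{HR} is more severe, and it would be interesting to know whether smearing removes it as well.

\appendix
\section{\label{Exist}Proof of Theorem 1}
{\sl 1st Step. $\hF$ satisfies {\rm(W)}.} For a holomorphic block this is clear in $u<1$, so let $a\notin\mathbb Z$. By (A), $\Psi$ has power growth near the cut. Its boundary values are therefore distributions on $-1<u<1$, depending smoothly on $z$.

They satisfy (\ref{KZ}), because $u^{-1}\theta^2=\partial_uu\partial_u$ and all coefficients are polynomial in $u$. Their difference is supported in $u\geq0$, so it acts on smooth functions of $u=|\xi|^2$. Since $\partial_\xi\partial_{\bar\xi}\,\varphi(|\xi|^2)=(u\varphi')'$, it solves the equation on the hemisphere $|\xi|<1$, including at $\xi=0$. The inversion gives the same statement for $u>z$, and the two regions cover the sphere.

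\smallskip\noindent{\sl 2nd Step. The expansion at $z\to0$.} Away from $u=0$, the distribution $z^{-\rho}\hF$ is holomorphic at $z=0$ by (A). For a holomorphic block this also holds at $u=0$. It remains to consider $a\notin\mathbb Z$ and $\varphi$ supported in $u<3/4$.

Write $\varphi=\chi Q+\varphi_L$. Here $Q$ is a Taylor polynomial, $\chi$ is a cutoff equal to $1$ on $[0,1/2]$, and $\varphi_L=O(u^L)$.

By Cauchy's theorem, the integral of $\hF Q$ over $[0,1/2]$ is an integral of $\Psi Q$ over the circle $|u|=1/2$. The series $E$ converges there for $z<1/2$. So $\langle\hF,\chi Q\rangle$ is $z^\rho$ times a convergent power series.

For $\varphi_L$, split the integral smoothly at $u\approx2z$. By the power bound in (A), the inner part is $O(z^{L-L_0})$, with $L_0$ independent of $L$. In the outer part the series in $z/u$ converges geometrically. Integrating it term by term gives powers $z^{\rho+m}$, with an error of the same type. As $L$ is arbitrary, the claim follows. \hfill$\square$

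\section{\label{Unique}Proof of Theorem 2}
The two caps are disjoint, so $D=D_{\rm in}+D_{\rm out}$, with solutions supported in $[0,z]$ and $[1,\infty]$. Each inherits the hypothesis, as a fixed cutoff separates them for small $z$. For $n\geq0$ define the moments
\begin{equation}
m_n=\cor{D_{\rm in},u^n},\qquad w_n=\cor{D_{\rm out},u^{-n-2-2J}} .
\end{equation}
They determine the two distributions, because polynomials are dense among the smooth functions on a compact interval. Testing (\ref{KZ}) with $u^n$ gives
\begin{equation}\label{rec}
\begin{split}
\kappa z(1-z)\,m_n'={}&(n+2+2J)^2\,m_{n+1}+z\,n^2\,m_{n-1}-(1+z)(n+1+J)^2\,m_n\\
&-(1-z)\big[\lambda(n+1+J)-J(J+1)\big]m_n .
\end{split}
\end{equation}
The inversion of $D_{\rm out}$ is supported in $[0,z]$ and has the moments $z^{n+1+J}w_n$. These satisfy (\ref{rec}) with $\lambda$ replaced by $-\lambda-\kappa$.

\smallskip\noindent{\sl 1st Step. {\rm(ii)} implies {\rm(i)}.} Suppose that the expansion of $D_{\rm in}$ or $D_{\rm out}$ is non-zero. Let $z^\mu$ be one of its non-zero terms with minimal ${\rm Re}\,\mu$. By (\ref{rec}), the moments $\bar m_n$ or $\bar w_n$ of its coefficient satisfy
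\begin{equation}
\begin{split}
\kappa\big[\mu-\rho(j+J+1+n)\big]\bar m_n&=(n+2+2J)^2\,\bar m_{n+1},\\
\kappa\big[\mu-\rho(j-J-1-n)\big]\bar w_n&=n^2\,\bar w_{n-1}.
\end{split}
\end{equation}
By assumption the brackets never vanish. The second relation gives $\bar w_n=0$ by induction from $n=0$. The coefficient of $D_{\rm in}$ is supported at $u=0$, so $\bar m_n=0$ for large $n$. The first relation then gives $\bar m_n=0$ by downward induction. This is a contradiction, and (i) follows.

\smallskip\noindent{\sl 2nd Step. A bound on the moments.} Fix $z_0<1$. By (i) and continuity, $\cor{D_{\rm in},\varphi}$ is bounded on $0<z\leq z_0$ for every $\varphi$. The uniform boundedness principle gives constants $C$ and $\ell$ with $|\cor{D_{\rm in},\varphi}|\leq C\|\varphi\|_{C^\ell}$ on this interval.

Apply this to $u^n$ times a cutoff that falls from $1$ to $0$ within a distance $z/(n+1)$ beyond $u=z$. The result is
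\begin{equation}\label{bound}
|m_n(z)|\leq C'(1+n)^\ell\,z^{n-\ell}.
\end{equation}
In the same way, a cutoff of width $1/(n+2)$ at $u=1$ gives $|w_n|\leq C'(1+n)^\ell$. The inverted moments thus satisfy (\ref{bound}) with a larger $\ell$. It is therefore enough to treat $m_n$.

\smallskip\noindent{\sl 3rd Step. The maximum principle.} Put $\mu_n=z^{-n/2}m_n$ and $M(z)=\max_n|\mu_n(z)|$. The maximum exists by (\ref{bound}). Moreover, $M(z)=O(z^L)$ for every $L$: the bound (\ref{bound}) controls all large $n$, and (i) controls the finitely many others. Equation (\ref{rec}) becomes
\begin{equation}
\kappa z(1-z)\,\mu_n'=\sqrt z\,\big[(n+2+2J)^2\mu_{n+1}+n^2\mu_{n-1}\big]-\big[(1+z)n^2+O(n+1)\big]\mu_n ,
\end{equation}
where the error is uniform in $z$. With (\ref{bound}), this shows that $M$ is locally Lipschitz. At almost every $z\leq z_0$, for an index $n$ that attains the maximum,
\begin{equation}
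\kappa z(1-z)\,M'\leq\big[-(1-\sqrt z)^2n^2+C_1(n+1)\big]M\leq C_2M .
\end{equation}
Here $C_2$ depends on $z_0$, but not on $n$ or $z$. Hence $M(z)\leq(z/\epsilon)^{C_3}M(\epsilon)$ for $0<\epsilon<z\leq z_0$. Letting $\epsilon\to0$ gives $M=0$. Since $z_0$ was arbitrary, $D=0$. \hfill$\square$

\section{\label{Coulomb}Factorization Limit of the Degenerate Blocks}
\subsection{Integral Representation}
Put $\beta=b^2$, $N=r-1$ and $Y=2J-2j-1-\kappa$, and recall $X=2j+2J+1$. For $J=j_{r,s}$, the blocks are $z^{-2\beta jJ}(1-z)^{-2\beta J^2}$ times linear combinations of contour integrals of
\begin{equation}\label{integrand}
\begin{split}
&\prod_{i=1}^s t_i^{-1-\kappa}(t_i-z)^{X}(t_i-1)^{Y}(t_i-u)^{\kappa}\prod_{i<i'}(t_i-t_{i'})^{-2\kappa}\\
&\cdot\prod_{n=1}^N v_n^{-1-\beta}(v_n-z)^{\beta X}(v_n-1)^{\beta Y}(v_n-u)\prod_{n<n'}(v_n-v_{n'})^{-2\beta}\prod_{i,n}(t_i-v_n)^{-2}.
\end{split}
\end{equation}
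This is the representation of \cite{And} (see also \cite{PRY}) for the spins $(j,J,J,j)$. Equation (\ref{KZ}) is the level two null vector equation for the insertion at $u$ \cite{ZF}. As in \cite{DF}, the integrals are defined by analytic continuation in the exponents, with principal values at $t_i=v_n$.

Let $z\to1$ at fixed $u$. The region in which $p$ of the $v$'s and $q$ of the $t$'s lie at a distance $O(1-z)$ from $1$ produces the powers $(1-z)^{h(l)-2h(J)+m}$ with $l=2J-p-q\kappa$. The identity $l=0$ arises only when all variables lie there. The $u$-dependent factors in (\ref{integrand}) then reduce to $(1-u)^{N+s\kappa}=(1-u)^{2J}$. This is the statement used in section \ref{Branes}.

\subsection{The Holomorphic Blocks}
Integrate $p$ of the $v$'s over $(0,z)$ and all other variables over $(1,\infty)$. We order the variables of each type and choose the phases so that the integrand is positive in the belt. The result is holomorphic in $|u|<1$. For $z\to0$ followed by $u\to0$, it behaves like $S_p\,d_p\,z^{\rho}u^p$, so it equals $S_p\,d_p\,\F_{j+J-p}$. Here
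\begin{equation}
S_p=\prod_{n=0}^{p-1}\frac{\Gamma_-(n+1)^2\,\Gamma_+(X-n)}{\Gamma_-(1)\,\Gamma_+(X-p-n)}
\end{equation}
is Selberg's integral, and $d_p={\cal D}_{N-p}(X-1-2p)$.

The symbol ${\cal D}_M(A)$ denotes the ordered integral over $(1,\infty)$ of $s$ variables with weight $t^A(t-1)^Y$ and $M$ variables with weight $v^{\beta A}(v-1)^{\beta Y}$, interacting as in (\ref{integrand}). After inverting all variables, it is evaluated by formula (A.35) of \cite{DF}. With $A'=2M-2-A-Y+2(s-1)\kappa$,
\begin{equation}\label{DF}
\begin{split}
{\cal D}_M(A)=\kappa^{2Ms}&\prod_{i=0}^{s-1}\frac{\Gamma(-M-(i+1)\kappa)\,\Gamma(1-M+Y-i\kappa)\,\Gamma(1-M+A'-i\kappa)}{\Gamma(-\kappa)\,\Gamma(M-A+i\kappa)}\\
\cdot&\prod_{n=0}^{M-1}\frac{\Gamma_-(n+1)\,\Gamma_+(Y-n)\,\Gamma_+(A'-n)}{\Gamma_-(1)\,\Gamma_-(A-n)} .
\end{split}
\end{equation}
We have $A'=-1-\kappa$ for $d_p$, and $A'=-2-\kappa$ for ${\cal D}_N(X)$.

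To find the identity term, rescale all variables around $1$ by $1-z$. The $p$ inner variables then run over the half line to the left of $z$, and each factor $u-v_n$ contributes a sign. Write the rescaled integral as $T_p\,{\cal D}_N(X)$, so that $T_0=1$ and
\begin{equation}\label{Kp}
K_p=(-1)^p\,\frac{T_p\,{\cal D}_N(X)}{S_p\,d_p}.
\end{equation}
To compute $T_p$, integrate one $v$ along the whole real line, once just above and once just below it. Both integrals vanish, and the residues at $v=t_i$ are total derivatives. Eliminating the interval $(z,1)$ between the two relations gives
\begin{equation}\label{Tp}
\frac{T_{p+1}}{T_p}=\frac{\sin\pi\beta(N-p)\;\sin\pi\beta(Y-N+p+1)}{\sin\pi\beta(p+1)\;\sin\pi\beta(X-p)}
=\frac{\sin\pi\beta(2J-p)\;\sin\pi\beta(2j-p)}{\sin\pi\beta(p+1)\;\sin\pi\beta(X-p)} .
\end{equation}

\subsection{Proof of Equation (\ref{KC})}
We use induction on $p$. For $p=0$ we have $C_0=1$, and the products in (\ref{DF}) telescope:
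\begin{equation}
\begin{split}
K_0=\frac{{\cal D}_N(X)}{{\cal D}_N(X-1)}&=\prod_{i=1}^s\frac{\beta\lambda+i}{\beta r+i}\cdot\frac{\Gamma(-\beta r)\,\Gamma(-s-\beta\lambda)}{\Gamma_-(1)\,\Gamma_-(X)}\\
&=\frac{\Gamma_-(\lambda)\,\Gamma_-(2J+1)}{\Gamma_-(1)\,\Gamma_-(X)} .
\end{split}
\end{equation}
For the induction step, put $M=N-p$ and $w=-\beta(2j-p)$. Then (\ref{DF}) gives
\begin{equation}
\begin{split}
\frac{d_{p+1}}{d_p}&=\prod_{i=1}^s\frac{(i+\beta M)^2\,(w+i-1)}{w-i}\cdot\frac{\Gamma_-(1)\,\Gamma_-(X-2p-1)\,\Gamma_-(X-2p-2)}{\Gamma_-(M)^2\,\Gamma(w+s)\,\Gamma(w-s)}\\
&=\frac{\Gamma_-(1)\,\Gamma_-(X-2p-1)\,\Gamma_-(X-2p-2)}{\Gamma_-(2J-p)^2\,\Gamma_-(2j-p)^2}.
\end{split}
\end{equation}
The other two ratios are
\begin{equation}
\begin{split}
\frac{S_{p+1}}{S_p}&=\frac{\Gamma_-(p+1)^2\,\Gamma_+(X-p)^2}{\Gamma_-(1)\,\Gamma_+(X-2p)\,\Gamma_+(X-2p-1)},\\
\frac{C_{p+1}}{C_p}&=\frac{P(p+1)\,P(X-2p)\,P(X-2p-1)}{\nu_b\,P(2j-p)\,P(2J-p)\,P(X-p)} .
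\end{split}
\end{equation}
Insert these and (\ref{Tp}) into (\ref{Kp}), and use $\sin\pi\beta y=-\pi/(\Gamma_-(y)\Gamma_+(y))$. All factors with arguments $p+1$, $X-p$, $2j-p$, $2J-p$ and $X-2p-1$ cancel, leaving
\begin{equation}
\frac{K_{p+1}\,C_{p+1}}{K_p\,C_p}=-\frac{1}{\nu_b}\,\frac{\Gamma_-(X-2p)}{\Gamma_-(X-2p-2)} .
\end{equation}
Together with the value of $K_0$, this proves (\ref{KC}). \hfill$\square$

\end{document}
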